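\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,enumerate,fullpage}
\def\P{\mathcal{P}}
\def\U{\mathcal{U}}
\def\LL{\mathcal{L}}
\def\T{\mathcal{T}}
\def\one{\mathbf{1}}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\spn}{span}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\begin{document}
\title[The order of existence thresholds in random posets]{The order of existence thresholds in random posets,\\ and the Ramsey threshold of the diamond}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\P(n,p)$ be a $p$-random family of subsets of $[n]$, ordered by inclusion. Falgas-Ravry, Markstr\"om, Treglown and Zhao located the threshold for $\P(n,p)$ to contain a fixed poset up to a polynomial factor. We determine it up to a constant factor, for every poset. It has the form $e^{-cn}n^{\theta_1}(\log n)^{\theta_2}(\log\log n)^{\theta_3}\cdots$, where the $\theta_j$ are the values of finitely many explicit linear programs, and every iterated logarithm occurs for some poset. We also answer a question of the same authors by finding, again up to a constant factor, the threshold for every $2$-colouring of $\P(n,p)$ to contain a monochromatic diamond.
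\end{abstract}
\maketitle

\section{Introduction}
A \emph{homomorphism} between posets is an order-preserving map. A \emph{copy} of a poset $P$ is the image of an injective homomorphism $\phi$ defined on $P$. The copy is \emph{induced} if $\phi(x)\le\phi(y)$ holds only when $x\le y$. We write $C(n_1,\dots,n_h)$ for the poset made of antichains (\emph{layers}) of sizes $n_1,\dots,n_h$, each lying entirely below the next.

Let $\P(n)$ be the Boolean lattice of subsets of $[n]=\{1,\dots,n\}$, and let $\P(n,p)$ contain each member of $\P(n)$ independently with probability $p$. The study of this model goes back to R\'enyi~\cite{Ren}, who found when two comparable sets first appear; see also Stark~\cite{Stark}. Kreuter~\cite{Kre} found the threshold for embedding a distributive lattice with its joins and meets preserved. For chains this is the same as containing a copy. Much recent work concerns Sperner- and Tur\'an-type problems at far larger values of $p$; see for example~\cite{ALS,BMT,JLSY,Yang}.

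\subsection{The existence threshold for a subposet}
The threshold for a random graph to contain a fixed subgraph is known up to a constant factor~\cite{Bol}. For posets, the best general result is due to Falgas-Ravry, Markstr\"om, Treglown and Zhao~\cite[Theorem~6.4 and Remark~6.7]{FMTZ}. They associated with each poset $P$ an exponent $c_\star(P)$, recalled in~\eqref{eq:cstar}, and placed the threshold for containing $P$ between $n^{-K}e^{-c_\star(P)n}$ and $n^{K}e^{-c_\star(P)n}$ for some constant $K$.

Our main result closes this gap. Put $\ell_1:=\log n$ and $\ell_{j+1}:=\log\ell_j$. As usual, \emph{w.h.p.}\ means with probability tending to $1$ as $n\to\infty$.

\begin{theorem}\label{thm:main}
For every finite non-empty poset $P$ there are real numbers $\theta_1\ge0$ and $\theta_2,\theta_3,\ldots\le0$, only finitely many of them non-zero, such that
\[p_\star(P):=e^{-c_\star(P)n}\,n^{\theta_1}\,\ell_1^{\theta_2}\,\ell_2^{\theta_3}\cdots\]
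has the following properties.
\begin{enumerate}[(i)]
\item If $p/p_\star(P)\to0$, then w.h.p.\ $\P(n,p)$ contains no copy of $P$.
\item If $p/p_\star(P)\to\infty$, then w.h.p.\ $\P(n,p)$ contains an induced copy of $P$.
\item If $p=\Theta(p_\star(P))$, then both of these events have probability bounded away from $0$ and $1$.
\end{enumerate}
\end{theorem}

The exponents are given explicitly in Definition~\ref{def:exponents}. By (iii), the transition takes place in no narrower window. For instance, for the \emph{diamond} $\P(2)=C(1,2,1)$ we get $\theta_1\approx0.1293$, and the other exponents vanish.

\subsection{Iterated logarithms}
One might expect a power of $n$ to be the only correction ever needed. In fact no factor in Theorem~\ref{thm:main} can be omitted.

\begin{theorem}\label{thm:logs}
For every $h\ge1$ there are a poset $P$ and positive integers $a,N$ with
\[p_\star(P)=\bigl(a^{-n}\sqrt n/\ell_h\bigr)^{1/N}.\]
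Moreover, some poset on eight elements has threshold $2^{-n/2}n^{1/12}(\log n)^{-1/6}$.
\end{theorem}

\subsection{Ramsey properties of random posets}
A poset is \emph{$(P,Q)$-Ramsey} if every red--blue colouring of its elements yields a red copy of $P$ or a blue copy of $Q$. Kreuter~\cite{Kre} found the threshold for this property when $P=Q$ is a chain. For the diamond, \cite[Theorem~1.3]{FMTZ} shows that w.h.p.\ $\P(n,e^{-cn})$ is $(\P(2),\P(2))$-Ramsey if $c<0.3250121326$, and w.h.p.\ is not if $c>0.3289037391$. The authors of~\cite{FMTZ} asked for this case to be resolved. We show that their upper bound on $c$ gives the right exponent, and find the order of the threshold.

\begin{theorem}\label{thm:diamond}
Let $p_\diamond:=p_\star(C(1,2,1,2,1))$. Then $p_\diamond=n^{\theta}e^{-cn}$, where $c\approx0.328904$ and $\theta\approx0.0728$, and
\[\mathbb P\bigl(\P(n,p)\text{ is }(\P(2),\P(2))\text{-Ramsey}\bigr)\to
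\begin{cases}0&\text{if }p/p_\diamond\to0,\\ 1&\text{if }p/p_\diamond\to\infty.\end{cases}\]
\end{theorem}

Exact formulae for $c$ and $\theta$ are given by Proposition~\ref{prop:gap}. Section~\ref{sec:ramsey} treats all the wide diamonds $C(1,t,1)$, and settles two further Ramsey problems left open in~\cite{FMTZ}.

\subsection{Organisation of the paper}
Section~\ref{sec:intuition} fixes notation and explains informally where the corrections come from. The exponents are defined in Section~\ref{sec:cert}, and Section~\ref{sec:count} contains the counting estimates. Theorem~\ref{thm:main} is proved in Section~\ref{sec:exist}. Section~\ref{sec:tools} gives tools for computing $p_\star(P)$, which we use in Section~\ref{sec:examples} to work out examples and prove Theorem~\ref{thm:logs}. The Ramsey results are in Section~\ref{sec:ramsey}, and open problems in Section~\ref{sec:open}.

\section{Intuition behind the threshold}\label{sec:intuition}

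\subsection{Notation}
Subsets of a poset carry the induced order. Let $\U(P)$ be the family of up-sets of $P$, and put $a(P):=|\U(P)|$. For $Q\subseteq P$, the map $U\mapsto U\cap Q$ sends $\U(P)$ onto $\U(Q)$. The \emph{marginal} of a vector $z\in\mathbb R^{\U(P)}$ is the vector $z_Q\in\mathbb R^{\U(Q)}$ with $z_Q(U'):=\sum_{U\cap Q=U'}z(U)$.

A \emph{weighting} of $P$ is a probability distribution $\alpha$ on $\U(P)$. It is \emph{positive} if it has no zero entry. We write $H_\alpha(Q)$ for the entropy of $\alpha_Q$, and $H_2$ for the binary entropy function. Logarithms are natural, and a \emph{bit} is $\log2$. The standard facts about entropy that we use can be found in~\cite{CT}. The exponent of~\cite{FMTZ} is
\begin{equation}\label{eq:cstar}
c_\star=c_\star(P):=\max_\alpha\min_{\emptyset\ne Q\subseteq P}\frac{H_\alpha(Q)}{|Q|}.
\end{equation}
(In~\cite{FMTZ} an up-set is represented by its antichain of minimal elements, and marginals are called shadows.) A maximiser $\alpha$ is \emph{optimal}, and a set $Q$ is then \emph{tight} if $H_\alpha(Q)=c_\star|Q|$.

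We use the correspondence of~\cite[Section~4]{FMTZ} in the following form. Homomorphisms $\phi:P\to\P(n)$ are in bijection with sequences $(U_1,\dots,U_n)$ of up-sets, via $U_i=\{x:i\in\phi(x)\}$. The \emph{type} of $\phi$ is the vector $m$ with $m(U):=|\{i:U_i=U\}|$. The restriction $\phi|_Q$ has type $m_Q$. If all entries of $m$ are positive, then $\phi$ gives an induced copy, because for $x\not\le y$ some up-set contains $x$ and not $y$.

In Sections~\ref{sec:cert}--\ref{sec:exist} the poset $P$ is fixed and $n$ is large. Implicit constants may depend on $P$ and on any choices made independently of $n$.

\subsection{Where the corrections come from}
This subsection is only motivation. Write $p=te^{-c_\star n}$. The copies that matter have types within about $\sqrt n$ of $n\pi$, for an optimal weighting $\pi$. In this range, the logarithm of the expected number of copies of a tight set is roughly a linear function of the type. If some of these functions have a positive linear dependence, then none of them can be made large without making another very negative. The type is then confined to a thin slab, and each confined direction costs a factor of about $\sqrt n$ in the number of usable copies. A linear program finds the smallest power $t=n^{\theta_1}$ that pays for this.

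Some constraints of that program may be satisfied with room to spare. The corresponding directions are then confined only to a width of order $\log n$, and we recover factors of $\log n$. A second linear program shares out this gain. Its own slack produces widths of order $\log\log n$, and so on. We end with a box of types, whose side lengths are of orders $\sqrt n,\ell_1,\ell_2,\dots,1$. Both halves of the proof are built around this box.

\section{Optimal weightings and certificates}\label{sec:cert}

\subsection{Defining the exponents}
To differentiate entropies, we need an optimum in the interior of the simplex.

\begin{lemma}\label{lem:positive}
There is a positive optimal weighting.
\end{lemma}
\begin{proof}
Let $\alpha$ be optimal, and call $Q$ \emph{full} if $\alpha_Q$ is positive. If $Q$ and $Q'$ are tight, then submodularity of entropy gives
\[H_\alpha(Q\cup Q')+H_\alpha(Q\cap Q')\le H_\alpha(Q)+H_\alpha(Q')=c_\star|Q\cup Q'|+c_\star|Q\cap Q'|.\]
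Optimality forces equality. Hence $Q\cup Q'$ is tight, and for $U\sim\alpha$ the sets $U\cap Q$ and $U\cap Q'$ are independent given $U\cap Q\cap Q'$. In particular, if $Q$ and $Q'$ are also full, then so is $Q\cup Q'$. Thus there is a largest set $T$, possibly empty, that is tight and full.

Choose a positive weighting $\beta$ with $\beta_T=\alpha_T$, and replace $\alpha$ by $(1-\varepsilon)\alpha+\varepsilon\beta$ for a small $\varepsilon>0$. Subsets of $T$ keep their entropy, and non-tight sets $Q$ still have entropy above $c_\star|Q|$. A tight set $Q\not\subseteq T$ is not full. Its entropy therefore changes by $b\varepsilon\log(1/\varepsilon)+O(\varepsilon)>0$, where $b>0$ is the mass that $\beta_Q$ gives to the zeros of $\alpha_Q$. So the new weighting is positive and optimal.
\end{proof}

Fix a positive optimal weighting $\pi$. Give $\mathbb R^{\U(P)}$ the standard inner product and norm $|\cdot|$, and set
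\[W_0:=\{w:\langle\pi,w\rangle=0\},\qquad E:=\Bigl\{z:\sum_Uz(U)=0\Bigr\}.\]
The inner product identifies $E$ with the dual of $W_0$. For non-empty $Q\subseteq P$ define
\begin{equation}\label{eq:I}
I_Q(U):=-\log\pi_Q(U\cap Q)-c_\star|Q|.
\end{equation}
Then $\langle\pi,I_Q\rangle=H_\pi(Q)-c_\star|Q|\ge0$, so $I_Q\in W_0$ exactly when $Q$ is tight.

\begin{definition}
A \emph{certificate} is a vector $(\lambda_Q)_{\emptyset\ne Q\subseteq P}$ of non-negative reals with
\[\sum_Q\lambda_Q|Q|=1\qquad\text{and}\qquad\sum_Q\lambda_QI_Q=0.\]
\end{definition}

Let $\LL_0$ be the family of non-empty tight sets.

\begin{lemma}
Certificates exist, and all of them are supported on $\LL_0$.
\end{lemma}
\begin{proof}
For the second assertion, take the inner product of $\sum\lambda_QI_Q$ with $\pi$. If there is no certificate, then $0$ is not in the convex hull of $\{I_Q:Q\in\LL_0\}\subseteq W_0$. Hence some $y\in E$ has $\langle y,I_Q\rangle>0$ for all $Q\in\LL_0$. But $\langle y,I_Q\rangle$ is the derivative of $H_{\pi+\varepsilon y}(Q)$ at $\varepsilon=0$. So for small $\varepsilon>0$ the weighting $\pi+\varepsilon y$ contradicts~\eqref{eq:cstar}.
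\end{proof}

For a subspace $W\subseteq W_0$, let $W(Q)$ consist of those $w\in W$ for which $w(U)$ depends only on $U\cap Q$.

\begin{definition}[The exponents]\label{def:exponents}
Put $g_0(Q):=0$. For $j=0,1,2,\dots$ in turn, let
\[\theta_j:=\max\Bigl\{\sum_Q\lambda_Qg_j(Q):\ \lambda\text{ is a certificate supported on }\LL_j\Bigr\},\]
let $\LL_{j+1}$ be the union of the supports of the maximisers, and let $W_{j+1}:=\spn\{I_Q:Q\in\LL_{j+1}\}$. Here, with $d_j(Q):=\dim W_j(Q)$,
\[g_1(Q):=\tfrac12d_1(Q),\qquad g_j(Q):=d_j(Q)-d_{j-1}(Q)\quad(j\ge2).\]
\end{definition}

The families $\LL_j$ and the spaces $W_j$ decrease with $j$. So $\theta_0=0$, $\theta_1\ge0$, and $\theta_j\le0$ for $j\ge2$. Let $k\ge2$ be least with $W_k=W_{k-1}$. Then $g_k=0$, so $\LL_{k+1}=\LL_k$, and by induction $\theta_j=0$ for all $j\ge k$. Thus
\[p_\star=p_\star(P)=\exp\Bigl(-c_\star n+\sum_{j=1}^{k-1}\theta_j\ell_j\Bigr).\]

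\subsection{The centre of the box}
Set $r_0:=\sqrt n$, $r_j:=\ell_j$ for $1\le j<k$, and $r_k:=1$.

We use the strict complementarity theorem of Goldman and Tucker~\cite{GT}. It states that if a linear program $\max\{\langle g,\lambda\rangle:A\lambda=b,\ \lambda\ge0\}$ has a finite optimum, then its dual has an optimal solution in which the $i$th constraint is strict exactly when $\lambda_i=0$ for every optimal $\lambda$.

\begin{lemma}\label{lem:centre}
There is a real vector $m^*\in n\pi+E$ with $|m^*-n\pi|=O(\sqrt n)$ such that
\[\sigma(Q):=\langle m^*,I_Q\rangle+\sum_{j=1}^{k-1}\bigl(\theta_j|Q|-g_j(Q)\bigr)\ell_j\]
is zero for $Q\in\LL_k$, is positive and of order $r_j$ for $Q\in\LL_j\setminus\LL_{j+1}$ $(0\le j<k)$, and is positive and of order $n$ for non-tight $Q$.
\end{lemma}
\begin{proof}
Apply strict complementarity to the program defining $\theta_j$. We obtain $y_j\in E$ such that
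\[s_j(Q):=\langle y_j,I_Q\rangle+\theta_j|Q|-g_j(Q)\]
vanishes on $\LL_{j+1}$ and is positive on $\LL_j\setminus\LL_{j+1}$. Take $m^*:=n\pi+\sum_{j=0}^{k-1}r_jy_j$. Then
\[\sigma(Q)=n\langle\pi,I_Q\rangle+\sum_{j=0}^{k-1}r_js_j(Q).\]
The first non-zero term dominates the rest, and the lemma follows.
\end{proof}

For $z\in E$ and a subspace $W\subseteq W_0$, put $|z|_W:=\max\{\langle z,w\rangle:w\in W,\ |w|\le1\}$. Note that $|\cdot|_{W_0}$ is a norm on $E$, and that $|z|_{W_j(Q)}$ depends only on $z_Q$.

\begin{lemma}\label{lem:span}
There is $\delta>0$ such that for all $z\in E$ and $1\le j\le k$, some $Q\in\LL_j$ has $\langle z,I_Q\rangle\le-\delta|z|_{W_j}$.
\end{lemma}
\begin{proof}
By averaging maximisers, we obtain a certificate $\lambda$ whose support is exactly $\LL_j$. Since $\sum\lambda_Q\langle z,I_Q\rangle=0$, the quantity $-\min_{Q\in\LL_j}\langle z,I_Q\rangle$ is at least a positive constant times $\max_{Q\in\LL_j}|\langle z,I_Q\rangle|$. The latter is $\Omega(|z|_{W_j})$, because these $I_Q$ span $W_j$.
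\end{proof}

\section{Counting types and homomorphisms}\label{sec:count}

We begin with a lattice point estimate.

\begin{lemma}\label{lem:lattice}
Let $V=V_0\supseteq\dots\supseteq V_k\supseteq V_{k+1}=\{0\}$ be subspaces of a finite-dimensional normed space $V$, and let $\Gamma$ be a lattice of full rank in $V^*$. There is a constant $C$ with the following property. For all $\tau_0\ge\dots\ge\tau_k\ge1$, each translate of
\[B:=\{z\in V^*:|z(w)|\le\tau_j\|w\|\text{ for all }j\le k\text{ and }w\in V_j\}\]
contains at most $C\Pi$ points of $\Gamma$, where $\Pi:=\prod_{j=0}^k\tau_j^{\dim V_j-\dim V_{j+1}}$. If $\tau_k\ge C$, then it contains at least $\Pi/C$ of them.
\end{lemma}
\begin{proof}
Choose a basis $(e_i)$ of $V$ containing a basis of each $V_j$, and use the numbers $z(e_i)$ as coordinates on $V^*$. As the $\tau_j$ are non-increasing, $B$ lies between two axis-parallel boxes whose $i$th sides have length $\Theta(\tau_j)$ when $e_i\in V_j\setminus V_{j+1}$. Attach a fundamental cell to each lattice point. The cells of the points in a box are contained in the box with its sides lengthened by a constant, and they cover the box with its sides shortened by a constant. Now compare volumes.
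\end{proof}

Define
\[\vol(Q):=\prod_{j=0}^{k-1}r_j^{\,d_j(Q)-d_{j+1}(Q)}.\]
Since $\log r_0=\ell_1/2$, $\log r_j=\ell_{j+1}$ for $1\le j<k$, and $g_k=0$, we have
\begin{equation}\label{eq:vol}
\vol(Q)=n^{d_0(Q)/2}\exp\Bigl(-\sum_{j=1}^{k-1}g_j(Q)\ell_j\Bigr).
\end{equation}

\begin{lemma}\label{lem:types}
There is a constant $C_0$ such that the following hold for all non-empty $Q\subseteq P$.
\begin{enumerate}[(a)]
\item For $R\ge1$, the types $m$ with $|m-m^*|_{W_j(Q)}\le Rr_j$ for all $0\le j\le k$ have $O(R^{a(P)}\vol(Q))$ distinct marginals $m_Q$.
\item Fix $\eta>0$. Let $\mathcal K$ be the set of types $m$ with $|m-m^*|_{W_j}\le\eta r_j$ for $0\le j<k$ and $|m-m^*|_{W_k}\le C_0$. Then $\mathcal K$ is non-empty, and the proportion of its members with any given marginal on $Q$ is $O(1/\vol(Q))$.
\end{enumerate}
\end{lemma}
\begin{proof}
The dual of $W_0(Q)$ is the space of vectors on $\U(Q)$ with sum zero. Differences of marginals of types are integer points of this space. So (a) follows from Lemma~\ref{lem:lattice} with $V_j=W_j(Q)$.

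Any integer vector in $n\pi+E$ satisfying the inequalities in (b) is within $O(\sqrt n)$ of $n\pi$. It therefore has positive entries and is a type. Lemma~\ref{lem:lattice} with $V_j=W_j$ gives $|\mathcal K|=\Omega(\vol(P))$, provided $C_0$ is large.

Next take $V=W_0/W_0(Q)$, and let $V_j$ be the image of $W_j$. Then $\dim V_j=d_j(P)-d_j(Q)$, and $V^*=\{z\in E:z_Q=0\}$. The integer points of $V^*$ form a lattice of full rank. Each element of $V_j$ has a preimage in $W_j$ of comparable norm. Hence the difference of two members of $\mathcal K$ with the same marginal is a lattice point in a set $B$ as in Lemma~\ref{lem:lattice}, with $\tau_j=O(r_j)$. It follows that $O(\vol(P)/\vol(Q))$ members of $\mathcal K$ share any one marginal.
\end{proof}

Let $N_Q(m)$ be the number of homomorphisms $Q\to\P(n)$ of type $m_Q$.

\begin{lemma}\label{lem:homs}
Let $m$ be a type, $z:=m-m^*$ and $\Delta:=\|m_Q-n\pi_Q\|_1/\sqrt n$. Then
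\[\vol(Q)N_Q(m)\,p_\star^{|Q|}=\gamma\exp\bigl(\sigma(Q)+\langle z,I_Q\rangle\bigr),\]
where always $\gamma=O(e^{-\Delta^2/4})$, and $\gamma=\Omega(1)$ if $\Delta=O(1)$.
\end{lemma}
\begin{proof}
Let $M$ be the probability that $n$ independent samples from $\pi_Q$ have type $m_Q$. By~\eqref{eq:I},
\[M=N_Q(m)\exp\bigl(-\langle m,I_Q\rangle-c_\star|Q|n\bigr).\]
Together with~\eqref{eq:vol}, this gives the identity with $\gamma=n^{d_0(Q)/2}M$. Note that $d_0(Q)=a(Q)-1$.

Let $D$ be the relative entropy of $m_Q/n$ with respect to $\pi_Q$. Pinsker's inequality and the bound $\log x\le x-1$ give $\Delta^2/2\le nD=O(\Delta^2)$. If $m_Q\ge n\pi_Q/2$ in every coordinate, then $\gamma=\Theta(e^{-nD})$ by Stirling's formula. Otherwise $\Delta^2=\Omega(n)$, and the standard bound $M\le e^{-nD}$ suffices.
\end{proof}

\section{The existence threshold}\label{sec:exist}

\subsection{A quantitative statement}
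All three parts of Theorem~\ref{thm:main} follow at once from the next result.

\begin{theorem}\label{thm:quant}
There is a constant $C$ such that for all large $n$ and all $s>0$ with $p:=sp_\star\le1/2$:
\begin{enumerate}[(i)]
\item $\P(n,p)$ contains no copy of $P$ with probability at least $\exp\bigl(-C(s+s^{|P|})\bigr)$;
\item $\P(n,p)$ contains an induced copy of $P$ with probability at least $\bigl(1+C(s^{-1}+s^{-|P|})\bigr)^{-1}$.
\end{enumerate}
\end{theorem}

These bounds determine $p_\star$ up to a constant factor, so the exponents $\theta_j$ do not depend on the choice of $\pi$.

For (i) we construct a cover of the copies of $P$ with bounded expectation, and for (ii) a spread measure on them. These notions come from the theory of expectation thresholds~\cite{Tal,FKNP,PP}. That theory shows that such objects determine the threshold up to a constant factor, but it does not say how to find them. We do not need its results.

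\subsection{Proof of Theorem~\ref{thm:quant}, part (i)}
Put $b:=a(P)+1$, let $K$ be a large constant, and set
\[\|z\|_Q:=\max_{1\le j\le k}|z|_{W_j(Q)}/r_j.\]
Every homomorphism $\psi:Q\to\P(n)$ has type $m_Q$ for some type $m$. Call $\psi$ \emph{scarce} if $z=m-m^*$ satisfies
\[\exp\bigl(\sigma(Q)+\langle z,I_Q\rangle\bigr)\le K(1+\|z\|_Q)^{-b}.\]
This condition depends only on $m_Q$.

\begin{claim}\label{cl:cover}
If $K$ is large enough, then every homomorphism $P\to\P(n)$ has a scarce restriction to some non-empty $Q$.
\end{claim}
\begin{proof}
Let $m$ be its type, $z:=m-m^*$ and $R:=\|z\|_P$. Then $\|z\|_Q\le R$ for every $Q$. Choose $1\le j\le k$ with $|z|_{W_j}=Rr_j$. By Lemma~\ref{lem:centre} there is a constant $C_1>0$ with $\sigma(Q)\le C_1r_j$ for all $Q\in\LL_j$.

Suppose $R\ge2C_1/\delta$. Lemma~\ref{lem:span} gives $Q\in\LL_j$ with
\[\sigma(Q)+\langle z,I_Q\rangle\le(C_1-\delta R)r_j\le-\delta R/2.\]
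The restriction to $Q$ is scarce provided $K\ge\sup_{R\ge0}(1+R)^be^{-\delta R/2}$.

Suppose instead $R<2C_1/\delta$. Lemma~\ref{lem:span} gives $Q\in\LL_k$ with $\langle z,I_Q\rangle\le0$. Here $\sigma(Q)=0$, so the restriction to $Q$ is scarce provided $K\ge(1+2C_1/\delta)^b$.
\end{proof}

\begin{claim}\label{cl:few}
For each non-empty $Q$ there are $O(p_\star^{-|Q|})$ scarce homomorphisms $Q\to\P(n)$.
\end{claim}
\begin{proof}
With $z=m-m^*$, put $R(m_Q):=\max_{0\le j\le k}|z|_{W_j(Q)}/r_j$. This maximum includes $j=0$. Since $|m^*-n\pi|=O(\sqrt n)$, we have $|z|_{W_0(Q)}/r_0\le\Delta+O(1)$, with $\Delta$ as in Lemma~\ref{lem:homs}. So if the homomorphisms of type $m_Q$ are scarce, that lemma gives
\[\vol(Q)N_Q(m)p_\star^{|Q|}=O\bigl(e^{-\Delta^2/4}(1+\|z\|_Q)^{-b}\bigr)=O\bigl((1+R(m_Q))^{-b}\bigr).\]
By Lemma~\ref{lem:types}(a), there are $O(2^{i\,a(P)}\vol(Q))$ marginals with $2^i\le1+R(m_Q)<2^{i+1}$. Hence the sum of $N_Q(m)p_\star^{|Q|}$ over the scarce marginals is $O(\sum_{i\ge0}2^{-i})=O(1)$.
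\end{proof}

By Claim~\ref{cl:cover}, $\P(n,p)$ has no copy of $P$ if it contains the image of no injective scarce homomorphism. Avoiding one such image is a decreasing event of probability $1-p^{|Q|}\ge\exp(-2p^{|Q|})$. Decreasing events are positively correlated, by Harris's inequality~\cite{Har}. So by Claim~\ref{cl:few}, all these images are avoided with probability at least $\exp(-\sum_{Q\ne\emptyset}O(s^{|Q|}))$. This proves (i).\qed

\subsection{Proof of Theorem~\ref{thm:quant}, part (ii)}
Let $\mathcal K$ be as in Lemma~\ref{lem:types}(b), for a small constant $\eta$. Consider $m\in\mathcal K$ and $z=m-m^*$. We compare $\langle z,I_Q\rangle$ with $\sigma(Q)$ using Lemma~\ref{lem:centre}.
\begin{itemize}
\item If $Q$ is not tight, then $|\langle z,I_Q\rangle|=O(\sqrt n)$, which is less than $\sigma(Q)$.
\item If $Q\in\LL_j\setminus\LL_{j+1}$ with $j<k$, then $I_Q\in W_j$. So $|\langle z,I_Q\rangle|\le\eta r_j|I_Q|\le\sigma(Q)$, as $\eta$ is small.
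\item If $Q\in\LL_k$, then $\sigma(Q)=0$ and $|\langle z,I_Q\rangle|=O(1)$.
\end{itemize}
Lemma~\ref{lem:homs} therefore gives $\vol(Q)N_Q(m)p_\star^{|Q|}=\Omega(1)$ for all $m\in\mathcal K$ and all non-empty $Q$.

Choose $m\in\mathcal K$ uniformly, and then a uniform homomorphism $\phi$ of type $m$. It always gives an induced copy, since $m$ has positive entries. Given $m$, the restriction $\phi|_Q$ is uniform among the homomorphisms of type $m_Q$, by symmetry under permutations of $[n]$. By Lemma~\ref{lem:types}(b) and the previous paragraph, every $\psi:Q\to\P(n)$ satisfies
\begin{equation}\label{eq:spread}
\mathbb P(\phi|_Q=\psi)=O(p_\star^{|Q|}).
\end{equation}

Let $q:=p/|P|$, and let $\mathcal F_x$, for $x\in P$, be independent copies of $\P(n,q)$. We may couple them so that their union lies in $\P(n,p)$. Consider the following function of these families:
\[Z:=q^{-|P|}\,\mathbb P_\phi\bigl(\phi(x)\in\mathcal F_x\text{ for all }x\in P\bigr).\]
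Then $\mathbb EZ=1$. If $\phi'$ is an independent copy of $\phi$, then~\eqref{eq:spread} gives
\[\mathbb EZ^2=\mathbb E\,q^{-|\{x:\,\phi(x)=\phi'(x)\}|}\le1+\sum_{Q\ne\emptyset}q^{-|Q|}\,\mathbb P(\phi|_Q=\phi'|_Q)\le1+O(s^{-1}+s^{-|P|}).\]
By the Cauchy--Schwarz inequality, $\mathbb P(Z>0)\ge1/\mathbb EZ^2$. When $Z>0$ there is an induced copy of $P$ in $\P(n,p)$, so (ii) follows.\qed

\section{Computing $p_\star(P)$ in practice: general tools}\label{sec:tools}

Certificates can be used to verify a guess for an optimal weighting.

\begin{lemma}\label{lem:verify}
Let $\pi$ be a positive weighting with $H_\pi(Q)\ge c|Q|$ for all $Q\subseteq P$. Define $I_Q$ by~\eqref{eq:I} with $c$ in place of $c_\star$. If these functions admit a certificate, then $c_\star(P)=c$ and $\pi$ is optimal.
\end{lemma}
\begin{proof}
For every weighting $\alpha$, Gibbs' inequality gives $H_\alpha(Q)-c|Q|\le\langle\alpha,I_Q\rangle$. Hence $\sum\lambda_Q(H_\alpha(Q)-c|Q|)\le0$, so $H_\alpha(Q)\le c|Q|$ for some non-empty $Q$.
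\end{proof}

Put $\kappa(S):=\log a(S)/|S|$. Call a poset $S$ \emph{strictly uniform} if its uniform weighting $\beta$ has $H_\beta(S')>\kappa(S)|S'|$ for all non-empty $S'\subsetneq S$. This is the strict version of being uniformly balanced in the sense of~\cite{FMTZ}. In this case $I_S=0$ and $\LL_0=\{S\}$, so
\begin{equation}\label{eq:uniform}
p_\star(S)=e^{-\kappa(S)n}.
\end{equation}

Our examples are built by the following operation. Adjoin to $P$ a formal least element $\hat0$, which lies in no up-set, and a formal greatest element $\hat1$, which lies in all of them. Let $u<v$ be elements of $P\cup\{\hat0,\hat1\}$. \emph{Inserting} a poset $S$ in the \emph{gap} $(u,v)$ gives the poset $P'$ on $P\sqcup S$ whose order is generated by those of $P$ and $S$ and the relations $u<s<v$ for $s\in S$.

Positive weightings $\pi$ of $P$ and $\beta$ of $S$ give a positive weighting $\pi'$ of $P'$, as follows. Sample $U\sim\pi$. If $u\in U$, add all of $S$. If $v\notin U$, add nothing. On the remaining event $G:=\{v\in U,\ u\notin U\}$, add an independent sample from $\beta$. We call $L:=\pi(G)$ the \emph{length} of the gap. Unless stated otherwise, $\beta$ is uniform.

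\begin{lemma}\label{lem:insert}
In this setting the following hold.
\begin{enumerate}[(a)]
\item For $Q\subseteq P'$ we have $H_{\pi'}(Q)\ge H_\pi(Q\cap P)+LH_\beta(Q\cap S)$. Equality holds if and only if $Q\cap S=\emptyset$ or $\{u,v\}\cap P\subseteq Q$, and then $\log\pi'_Q=\log\pi_{Q\cap P}+\one_G\log\beta_{Q\cap S}$.
\item Suppose $\pi$ is optimal and $LH_\beta(S')>c_\star(P)|S'|$ for all non-empty $S'\subseteq S$. Then $\pi'$ is optimal, $c_\star(P')=c_\star(P)$ and $p_\star(P')=p_\star(P)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $U\sim\pi'$. The entropy of $U\cap Q\cap S$ given $U\cap P$ is $LH_\beta(Q\cap S)$, so the chain rule gives the inequality. Equality holds exactly when the law of $U\cap Q\cap S$ given $U\cap P$ depends only on $U\cap Q\cap P$. If $Q\cap S\ne\emptyset$, the three cases in the definition of $\pi'$ give three different laws. So the condition is that $U\cap Q\cap P$ determines whether $u\in U$ and whether $v\in U$. For $x\in P$, the up-sets $\{y\in P:y>x\}$ and $\{y\in P:y\ge x\}$ differ only in $x$. Hence membership of $x$ is determined only if $x\in Q$. The formula for $\pi'_Q$ is immediate, and (a) follows.

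For (b), part (a) gives $H_{\pi'}(Q)\ge c_\star(P)|Q|$, with equality exactly for the tight subsets of $P$. For these sets, the new function $I_Q$ is the old one composed with the surjection $U\mapsto U\cap P$. So the certificates are unchanged, and $\pi'$ is optimal by Lemma~\ref{lem:verify}. For $j\ge1$ the dimensions $d_j(Q)$ of tight sets are unchanged too, and hence so are the exponents.
\end{proof}

\section{Computing $p_\star(P)$ in practice: examples}\label{sec:examples}

\subsection{Stars, diamonds and towers}

\begin{proposition}\label{prop:gap}
Let $S$ be strictly uniform or an antichain, and let $\kappa:=\kappa(S)$. Let $K$ be a chain with $r\in\{1,2\}$ elements, and let $P$ be obtained by inserting $S$ between two consecutive elements of $K\cup\{\hat0,\hat1\}$. Suppose that $x$ and $L:=1-rx$ satisfy
\begin{equation}\label{eq:x}
-rx\log x-L\log L=rL\kappa,\qquad\frac1{a(S)+r}<x<\frac1{r+1}.
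\end{equation}
Then $c_\star(P)=L\kappa$ and
\[p_\star(P)=n^\theta e^{-L\kappa n},\qquad\text{where}\quad\theta=\frac{\kappa}{2\bigl(r\kappa+\log(L/x)\bigr)}.\]
\end{proposition}
\begin{proof}
Put $c:=L\kappa$ and $A:=\log(L/x)$. By~\eqref{eq:x}, $0<A<\kappa|S|$. Weight $K$ so that the chosen gap has length $L$ and the other $r$ up-sets have weight $x$. Let $\pi$ be the weighting of $P$ obtained by insertion.

We have $H_\pi(K)=rc$. If $r=2$, each element of $K$ has entropy $H_2(x)$ or $H_2(2x)\ge H_2(x)$, and $2H_2(x)>-2x\log x-L\log L=2c$ by strict subadditivity. So Lemma~\ref{lem:insert}(a) gives $H_\pi(Q)\ge c|Q|$ for all $Q$. The non-empty sets attaining equality are $K$ and $P$, together with all sets in between if $S$ is an antichain. For each of them,
\[I_Q=\bigl(\kappa(|Q|-r)-A\bigr)(\one_G-L).\]
The coefficient is negative for $K$ and positive for $P$. So a certificate exists, $\pi$ is optimal, and $W_1$ is spanned by $\one_G-L$. Hence $d_1=1$ on $\LL_1$.

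Every certificate satisfies $\kappa=(r\kappa+A)\sum\lambda_Q$, and so has objective value $\frac12\sum\lambda_Q=\theta$. Thus $\theta_1=\theta$ and $\LL_2=\LL_1$, and the later exponents vanish.
\end{proof}

\begin{proposition}\label{prop:tower}
For $t\ge2$, the poset $S=C(t,1,t)$ is strictly uniform, with $\kappa(S)=\frac{t+1}{2t+1}\log2$. Moreover, Proposition~\ref{prop:gap} applies to $T_t:=C(1,t,1,t,1)$.
\end{proposition}
\begin{proof}
The middle element $y$ lies in half of the $2^{t+1}$ up-sets. Once we know whether $y\in U$, one outer layer is determined and the other is uniformly random. Working in bits, we must show that every non-empty $S'\subsetneq S$ has entropy above $|S'|/2+|S'|/(4t+2)$. The last term is less than $1/2$.

If $y\in S'$, the entropy is $|S'|/2+1/2$. Otherwise it is $|S'|/2+J$, where $J$ is the mutual information between $U\cap S'$ and $U\cap\{y\}$. A single outer element has law $(\frac14,\frac34)$, of entropy above $0.81$. So $J>0.31$, which suffices if $|S'|\le2$. If $|S'|\ge3$, then $S'$ contains two elements of one layer. Their joint law $(\frac58,\frac18,\frac18,\frac18)$ has entropy above $1.54$, so $J>1/2$.

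For the last assertion take $r=2$. The function $-2x\log x-L\log L-2L\kappa(S)$ increases on $(0,1/3]$ and is positive at $1/3$. It is negative at $1/10$ if $t=2$, and at $1/18$ if $t\ge3$. So~\eqref{eq:x} has a unique solution.
\end{proof}

Table~\ref{tab} lists the resulting values. The exponents $c_\star$ in it were found in~\cite{FMTZ}.

\begin{table}[ht]
\begin{tabular}{|l||c|c|c|}\hline
Poset&$x$&$c_\star$&$\theta_1$\\\hline\hline
$C(1,t)$, $t\ge2$&0.22709&0.53574&0.1807\\\hline
$C(1,t,1)$ and $C(1,1,t)$, $t\ge2$&0.17705&0.44770&0.1293\\\hline
$C(1,2,1,2,1)$&0.10458&0.32890&0.0728\\\hline
\end{tabular}
\medskip
\caption{Rounded values for some thresholds of the form $n^{\theta_1}e^{-c_\star n}$}\label{tab}
\end{table}

\subsection{A small poset with a logarithmic factor}
We prove the second assertion of Theorem~\ref{thm:logs}. Let $K$ be the chain $x_1<x_2<x_3<x_4$. Give weight $1/2$ to the up-set $\{x_3,x_4\}$ and $1/8$ to each of the other four. The least entropies of subsets of sizes $1,2,3,4$ are $0.54\ldots$, $1.06\ldots$, $1.54\ldots$ and $2$ bits.

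Insert two single elements $u,u'$ in $(x_2,x_3)$. Then insert an element $u^-$ in $(\hat0,u)$ and an element $u^+$ in $(u,\hat1)$. All these gaps have length $1/2$. By Lemma~\ref{lem:insert}(a), every subset $Q$ of the resulting poset $P$ has entropy at least $|Q|/2$ bits. For non-empty $Q$, equality holds exactly when $Q\supseteq K$ and $Q$ contains $u$ if it contains $u^-$ or $u^+$.

Put $\chi:=\one[x_3\in U,\,x_2\notin U]-\frac12$ and $\xi:=\one[u\in U]-\frac12$. With $c=\frac12\log2$, the sets attaining equality have
\[I_Q/\log2=\bigl(|Q\cap\{u,u'\}|-2\bigr)\chi+\bigl(\one[u^-\in Q]-\one[u^+\in Q]\bigr)\xi.\]
For $R:=K\cup\{u,u'\}$ we have $I_R=0$, so $c_\star(P)=c$ by Lemma~\ref{lem:verify}. The functions $\chi,\xi$ are linearly independent, and the coefficient of $\chi$ is never positive. It follows that $\LL_1$ consists of the four sets containing $R$. So $W_1=\spn\{\xi\}$ and $d_1=1$ on $\LL_1$.

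The objective $\frac12\sum\lambda_Q$ is maximised only by the certificate with $\lambda_R=1/6$. Hence $\theta_1=1/12$, $\LL_2=\{R\}$ and $W_2=\{0\}$. Then $g_2(R)=-1$ and $\theta_2=-1/6$. Thus $p_\star(P)=2^{-n/2}n^{1/12}(\log n)^{-1/6}$.\qed

\subsection{All iterated logarithms occur}
We need strictly uniform posets of different sizes with equally many up-sets.

\begin{lemma}\label{lem:blocks}
For every $h\ge1$ there are integers $a,N$ and strictly uniform posets $S_0,\dots,S_h$ such that $|S_i|=N/2^i$, $a(S_i)=a$, and some element of $S_i$ lies in exactly $a/2$ up-sets.
\end{lemma}
\begin{proof}
Fix an even $t>0$ with $2^{t-1}\ge2^{h+3}t$, and put $b:=2^t-1-t\ge2^{t-1}$. Let $N$ be a large multiple of $2^{h+1}b$, and put $a:=2N+b+1$. Implicit constants in this proof do not depend on $N$.

Fix $i$, and set $M:=N/2^i$ and $\rho:=a/M$. Then $2\le\rho\le2^{h+2}$, so $2^{t-1}\ge2\rho t$. The integer $q:=(a-1-M)/b$ is odd, and $tq\le M/2$. We take $S_i=C(n_1,n_2,\dots)$ with $q$ \emph{wide} layers of size $t$ and $M-tq$ \emph{narrow} layers of size $1$. It has $M$ elements and $1+\sum_l(2^{n_l}-1)=1+M+bq=a$ up-sets. As $M-tq$ is even, we can arrange the layers symmetrically about a central wide layer. Each central element then lies in $a/2$ up-sets.

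To order the lower half, define the \emph{surplus} of layer $l$ as $2^{n_l}-1-\rho n_l$. It is at least $1$ for wide layers and at most $-1$ for narrow ones. The total surplus is $-1$, so that of the lower half is $O(1)$. Starting from the bottom, place a narrow layer if this keeps the running surplus non-negative, and a wide layer otherwise. Stop when the required kind has run out. During this \emph{greedy phase} the running surplus stays in $[0,2^t]$. The remaining layers of the lower half are of one kind and have total surplus $O(1)$, so there are $O(1)$ of them. We place them next.

Now any sequence of consecutive layers has surplus $O(1)$. Also, an element of a layer $l$ from the greedy phase lies in
\begin{equation}\label{eq:prefix}
\sum_{l'<l}(2^{n_{l'}}-1)+2^{n_l-1}\ge\rho(n_1+\dots+n_l)
\end{equation}
up-sets, while all higher elements lie in at least $a/2-O(1)$ up-sets.

Let $\emptyset\ne Q\subsetneq S_i$, and sort the up-sets into classes by their intersection with $Q$. The entropy of $Q$ is $\log a-\frac1a\sum\mu\log\mu$, where $\mu$ runs over the sizes of the classes. So we must prove
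\begin{equation}\label{eq:classes}
\sum\mu\log\mu<\rho(M-|Q|)\log a.
\end{equation}
Let $\U_l$ consist of the up-sets made of all layers above $l$ and a subset of layer $l$. A \emph{run} is a maximal sequence of consecutive layers disjoint from $Q$. The families $\U_l$ with $l$ in a given run all lie in one class, the class \emph{of} that run.

Consider first a class that is not the class of any run. If it met $\U_l$ and $\U_{l'}$ with $l'\ge l+2$, then layer $l+1$ would be disjoint from $Q$ and the class would contain $\U_{l+1}$. So the class has size at most $2^{t+1}$. If it has two members, they differ in an element $x\notin Q$ of some layer $l$. The class then meets $\U_l$, so $l$ is in no run. We charge the class to $x$, and each $x$ is charged at most $2^t$ times. These classes therefore contribute $O(1)<\rho\log a$ for each element outside $Q$ that is in no run.

It remains to show that the class of a run with $j$ elements has $\mu\log\mu<\rho j\log a$. This class is covered by the families $\U_l$ with $l$ in the run or adjacent to it. So the bound on surpluses gives $\mu\le\rho j+C$ for a constant $C$. If $\mu\le0.9a$, then
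\[\rho j\log a-\mu\log\mu\ge\max\{1,\mu-C\}\log(a/\mu)-C\log\mu.\]
This is positive when $\mu$ exceeds a suitable constant, and also for smaller $\mu$ because $a$ is large.

Suppose $\mu>0.9a$. The layer just below the run, if there is one, contains an element of $Q$, and this element lies in no member of the class. So that layer belongs to the greedy phase, and~\eqref{eq:prefix} applies to it. Symmetrically, we can count the up-sets that omit an element of $Q$ in the layer just above the run. These two families of up-sets are disjoint and lie outside the class. Hence $a-\mu\ge\rho(M-j)$, that is, $\mu\le\rho j$. Finally $\mu<a$, since $Q\ne\emptyset$. This proves~\eqref{eq:classes}.
\end{proof}

\begin{proof}[Proof of the first assertion of Theorem~\ref{thm:logs}]
Take $S_0,\dots,S_h$ from Lemma~\ref{lem:blocks}. We build $P$ from \emph{blocks} $B_i$ and $B_i'$ isomorphic to $S_i$. Write $v_i$ for an element of $B_i$ lying in half of its up-sets, and put $v_{-1}:=\hat1$. Start with $B_0$, uniformly weighted. For $i=1,\dots,h$, insert $B_i$ in $(\hat0,v_{i-1})$ and $B'_i$ in $(v_{i-1},v_{i-2})$. Then $v_i\in U$ has probability $2^{-i-1}$, and both gaps used at step $i$ have length $2^{-i}$.

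Put $c:=(\log a)/N$, so that $2^{-i}\kappa(S_i)=c$. By Lemma~\ref{lem:insert}(a), every $Q$ has entropy at least $c|Q|$. Equality holds exactly for the unions of blocks that contain $B_{i-1}$ whenever they contain $B_i$ or $B_i'$. Put $\xi_i:=\one[v_i\in U]-2^{-i-1}$, so that $\xi_{-1}=0$. The sets attaining equality have
\[I_Q/\log a=\sum_{i\ge1:\,B_i\subseteq Q}\xi_{i-1}+\sum_{i\ge1:\,B'_i\subseteq Q}(\xi_{i-2}-\xi_{i-1}).\]
As $I_{B_0}=0$, we have $c_\star(P)=c$. The up-sets $\{y:y>v_i\}$ and $\{y:y\ge v_i\}$ differ only in $v_i$. So $\xi_0,\dots,\xi_{h-1}$ are linearly independent, and a combination of them depends only on $U\cap Q$ exactly when it involves only those $\xi_i$ with $v_i\in Q$.

Let $\T_i$ be the family of non-empty tight sets using only blocks of index at most $i$, and let $X_i:=\spn\{\xi_0,\dots,\xi_{i-1}\}$. For $Q\in\T_i$ we have $I_Q\in X_i$. For $0\le l<i$, the two sets
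\[B_0\cup\dots\cup B_{l+1}\qquad\text{and}\qquad B_0\cup\dots\cup B_l\cup B'_1\cup\dots\cup B'_{l+1}\]
lie in $\T_i$ and give $I_Q/\log a=\xi_0+\dots+\xi_{l-1}\pm\xi_l$. By induction on $l$, the non-negative combinations of the $I_Q$ with $Q\in\T_i$ fill all of $X_i$. Therefore each member of $\T_i$ lies in the support of a certificate supported on $\T_i$. In particular $\LL_1=\T_h$ and $W_1=X_h$.

For a certificate $\lambda$, put $w_i:=\sum_{Q\supseteq B_i}\lambda_Q$. At the up-set $U=P$, the function $I_Q/\log a$ takes the value $|\{i\ge0:B_i\subseteq Q\}|-|Q|/N$. Hence
\[w_0+\dots+w_h=1/N.\]
Moreover, for $i\ge1$, a certificate supported on $\T_i$ has $w_i=0$ if and only if it is supported on $\T_{i-1}$. This follows by considering the coefficient of $\xi_{i-1}$.

The objective defining $\theta_1$ is $\frac12(w_0+\dots+w_{h-1})=\frac12(1/N-w_h)$. So $\theta_1=1/(2N)$ and $\LL_2=\T_{h-1}$. Inductively, for $2\le j\le h+1$ we have $\LL_j=\T_{h+1-j}$ and $W_j=X_{h+1-j}$, and the objective defining $\theta_j$ is $-w_{h+1-j}$. Its maximum is $0$ for $j\le h$. For $j=h+1$ the only set left is $B_0$, and $\theta_{h+1}=-1/N$. As $W_{h+1}=\{0\}$, all later exponents vanish. Thus $p_\star(P)=(a^{-n}\sqrt n/\ell_h)^{1/N}$.
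\end{proof}

\section{Ramsey thresholds for posets}\label{sec:ramsey}

\subsection{Wide diamonds and opposite stars}
We say that a property has \emph{threshold} $p_0$ if its probability in $\P(n,p)$ tends to $0$ when $p/p_0\to0$, and to $1$ when $p/p_0\to\infty$. Theorem~\ref{thm:diamond} is the case $t=2$ of part (ii) below, together with Proposition~\ref{prop:tower}. The case $t=2$ of part (i) closes the gap in~\cite[Theorem~9.6(ii)]{FMTZ}.

\begin{theorem}\label{thm:ramsey}
Let $t\ge2$.
\begin{enumerate}[(i)]
\item Being $(C(1,t),C(t,1))$-Ramsey has threshold $p_\star(C(t,1,t))=2^{-(t+1)n/(2t+1)}$.
\item Being $(C(1,t,1),C(1,t,1))$-Ramsey has threshold $p_\star(T_t)$.
\end{enumerate}
Both statements remain true if the monochromatic copies are required to be induced.
\end{theorem}

Below the threshold we use the colouring from~\cite[Theorem~9.2]{FMTZ}. The new point is that the obstruction to this colouring extends to a Ramsey poset with the same existence threshold.

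Starting from $C(t,1,t)$, build a poset $G_t$ by making the following insertions of single elements for each element $u$ of the top layer.
\begin{enumerate}[(1)]
\item Insert $t$ elements in $(\hat0,u)$.
\item For each element $w$ from step (1), insert $t$ elements in $(w,\hat1)$.
\item For each such $w$, and each $z$ inserted above it in step (2), insert $t$ elements in $(w,z)$.
\end{enumerate}
Make the order-reversed insertions for each element of the bottom layer of $C(t,1,t)$. Steps (2) and (3) place $t$ mutually incomparable induced copies of $C(t,1)$ above each $w$. Let $G_t^+$ be $G_t$ with a least and a greatest element added.

\begin{lemma}\label{lem:colour}
Every red--blue colouring of $G_t$ has an induced red $C(1,t)$ or an induced blue $C(t,1)$. Every red--blue colouring of $G_t^+$ has an induced monochromatic $C(1,t,1)$.
\end{lemma}
\begin{proof}
Suppose a colouring of $G_t$ has neither, and let $w$ be an element from step (1). Each of the $t$ copies of $C(t,1)$ above $w$ contains a red element. These $t$ red elements form an antichain, so $w$ is blue. Thus each $u$ in the top layer of $C(t,1,t)$ lies above a blue antichain of size $t$, and so $u$ is red. Reversing the order and exchanging the colours, we see that the bottom layer of $C(t,1,t)$ is blue. Now neither colour is possible for the middle element, a contradiction.

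Next colour $G_t^+$. Suppose first that its two extreme elements have different colours. By symmetry we may assume that the greatest is red. It extends any induced red $C(1,t)$ in $G_t$ to a red $C(1,t,1)$, and the least element likewise extends any induced blue $C(t,1)$. So we are done by the first part.

Suppose instead that both extreme elements are red, say. Fix $u$. For each of the $t$ elements $w$ inserted below $u$, take $w$ together with one copy of $C(t,1)$ above it. This gives $t$ mutually incomparable induced copies of $C(1,t,1)$. Either one of them is blue, or we can pick a red element from each. In the latter case these elements and the two extreme ones induce a red $C(1,t,1)$.
\end{proof}

\begin{lemma}\label{lem:same}
We have $p_\star(G_t)=p_\star(C(t,1,t))$ and $p_\star(G_t^+)=p_\star(T_t)$.
\end{lemma}
\begin{proof}
By Proposition~\ref{prop:tower}, the uniform weighting of $C(t,1,t)$ is optimal, and the critical exponent is at most $0.6$ bits. A weighting $\beta$ of a single element is given by the probability that the element is present. Choose this probability to be $1/4$, $3/4$ and $1/2$ in steps (1), (2) and (3) respectively.

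The gap $(\hat0,u)$ has length $3/4$. So $w\in U$ has probability $3/16$, the gap $(w,\hat1)$ has length $13/16$, and the gap $(w,z)$ has length $39/64$. In bits, the products of length and entropy in the three steps are
\[\frac34\cdot\frac{H_2(1/4)}{\log2}>0.608,\qquad\frac{13}{16}\cdot\frac{H_2(1/4)}{\log2}>0.659,\qquad\frac{39}{64}>0.609.\]
All exceed $0.6$. The reversed insertions are symmetric, so repeated use of Lemma~\ref{lem:insert}(b) proves the first assertion.

We obtain $G_t^+$ from $T_t$ by the same insertions, with the extreme elements of $T_t$ in place of $\hat0$ and $\hat1$. Use the optimal weighting from the proof of Proposition~\ref{prop:gap}. Every gap length above is then multiplied by the number $L$ from that proposition. So is the critical exponent, since $c_\star(T_t)=L\kappa(C(t,1,t))$. Hence Lemma~\ref{lem:insert}(b) again applies at every step.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ramsey}]
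Above the stated thresholds, apply Lemmas~\ref{lem:colour} and~\ref{lem:same} and Theorem~\ref{thm:main}(ii). The formula in (i) comes from~\eqref{eq:uniform}.

Below the threshold in (i), w.h.p.\ there is no copy of $C(t,1,t)$. Colour an element blue if it has at least $t$ elements above it, and red otherwise. There is no red $C(1,t)$, and a blue $C(t,1)$ would extend to a copy of $C(t,1,t)$.

Below the threshold in (ii), w.h.p.\ there is no copy of $T_t$. Colour an element blue if it is the least element of a copy of $C(1,t,1)$, and red otherwise. There is no red $C(1,t,1)$, and a blue one would extend to a copy of $T_t$.
\end{proof}

\subsection{A chain versus a star}
Let $Y:=C(1,1,2)$, and let $Y'$ be obtained by inserting a two-element chain in $(\min Y,\hat1)$. It was conjectured in~\cite[Conjecture~8.8]{FMTZ} that $c_\star(Y')=c_\star(Y)$.

\begin{proposition}
We have $c_\star(Y')=c_\star(Y)$ and $p_\star(Y')=p_\star(Y)$. Being $(C(1,1),C(1,2))$-Ramsey has threshold $p_\star(Y)$.
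\end{proposition}
\begin{proof}
Use the optimal weighting of $Y$ from Proposition~\ref{prop:gap}. The gap has length $1-x>0.82$, and every non-empty subset of the uniformly weighted two-element chain has entropy at least $\frac12\log3$ per element. Since $0.82\cdot\frac12\log3>0.45>c_\star(Y)$, Lemma~\ref{lem:insert}(b) applies. By the proofs of~\cite[Theorems~9.2 and~9.6(i)]{FMTZ}, the poset $Y'$ has the Ramsey property in question, and no poset without a copy of $Y$ has it. The last assertion now follows from Theorem~\ref{thm:main}.
\end{proof}

\section{Open problems}\label{sec:open}
Theorem~\ref{thm:quant} bounds the probability of containing $P$ throughout the critical window, but does not give its asymptotic value.

\begin{question}
For which posets $P$ does the probability that $\P(n,sp_\star(P))$ contains $P$ converge for every fixed $s>0$, and what is the limit?
\end{question}

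We have not resolved the conjecture~\cite[Conjecture~9.1]{FMTZ} that every pair of posets has a critical Ramsey exponent. In each case settled here, the Ramsey threshold is the existence threshold of a single finite Ramsey poset.

\begin{question}
Is there a pair $(P,Q)$ for which this fails?
\end{question}

Finally, the proof of Lemma~\ref{lem:colour} relies on there being only two colours.

\begin{question}
For $r\ge3$, what is the threshold for every $r$-colouring of $\P(n,p)$ to contain a monochromatic diamond?
\end{question}

\end{document}
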